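\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tf}{\tilde f}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[The prescribed Gaussian curvature problem in $\mathbb{H}^{n+1}$]{Sharp convergence and existence without symmetry for the prescribed Gaussian curvature problem in $\mathbb{H}^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Curvature flow, Alexandrov problem, Hyperbolic space}
\subjclass[2020]{35K55, 35J96, 53E10}

\begin{abstract}
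We consider the equation $\sinh^{\alpha}\rho\,K=c\tf(\theta)u$ for closed convex hypersurfaces in $\Hn$, and the curvature flow attached to it by Li and Zhang. We determine all $\alpha$ and $\tf$ for which the flow converges from every initial hypersurface. For $1<\alpha<n+1$ we find a threshold in $c$ for solvability and prove convergence to a maximal solution. For $\alpha<1$ we construct solutions for most small $c$. Thus for every $\alpha\ne1$ and every smooth positive $\tf$ the equation is solvable for some $c$, with no evenness assumption. If $\tf$ is even, it is solvable for all large $c$ when $\alpha=1$, and for all $c$ when $\alpha<1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The Alexandrov problem asks for a convex body whose Gauss curvature measure, seen from an interior point, is a given measure on the sphere. Fix an origin $o\in\Hn$, $n\ge1$, with polar coordinates $(\rho,\theta)$, and put $\phi=\sinh\rho$, $V=\phi\,\partial_\rho$. Call a hypersurface \emph{admissible} if it is smooth, closed, uniformly convex and encloses $o$. Let $\nu$ be its outward normal, $K$ its Gauss curvature and $u=\langle V,\nu\rangle$. Throughout, $\tf$ is a smooth positive function on $\Sn$ and $c>0$ is a constant. Li and Zhang \cite{LZ} studied admissible solutions of
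\begin{equation}\label{E}
\phi^{\alpha}K=c\,\tf(\theta)\,u
\end{equation}
by means of the flow
\begin{equation}\label{F}
\partial_tX=-\phi^{\alpha}f(\theta)K\nu+V,\qquad f=(c\tf)^{-1}.
\end{equation}
The hyperbolic Alexandrov problem is the case $\alpha=n+1$, $c=1$.

Their main theorem says that, for $c=1$, the flow converges from every admissible $M_0$ if $\alpha>n+1$, or if $\alpha=n+1$ and $\tf>1$. In the latter case the existence of a solution is due to Yang \cite{Y}. For $\alpha=n+1$ they also proved convergence when $\tf$ is even, $\int\tf>|\Sn|$ and $M_0$ is origin-symmetric. For $2<\alpha<n+1$ and even $\tf$, they solved \eqref{E} for some unspecified $c$ by a normalized flow.

Bertrand and Castillon \cite{BC} characterized the curvature measures of general, possibly non-smooth, convex bodies in $\Hn$. By their main theorem, $\tf\dd\theta$ is the curvature measure of a convex body with $o$ in its interior if and only if
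\begin{equation}\label{A}
\int_{\Sn\setminus\omega}\tf\dd\theta>|\omega^*|\qquad\text{for every closed convex }\omega\subsetneq\Sn .
\end{equation}
Here $\omega$ is convex if it is the trace of a convex cone, and $\omega^*=\{x\in\Sn:\langle x,\theta\rangle\le0\text{ for all }\theta\in\omega\}$. The empty set is allowed, and gives the condition $\int\tf>|\Sn|$.

Our first result is the optimal form of the convergence theorem.

\begin{thm}\label{thm1}
Let $\alpha\in\mathbb R$ and $c=1$. The flow \eqref{F} exists for all time and converges smoothly to an admissible hypersurface, for every admissible $M_0$, if and only if
\begin{itemize}
\item[(i)] $\alpha>n+1$, or
\item[(ii)] $\alpha=n+1$ and \eqref{A} holds.
\end{itemize}
The limit is then the unique admissible solution of \eqref{E}, and the convergence is exponential in every $C^k$. If $\alpha=n+1$ and \eqref{A} fails, then every flow exists for all time and $\min_{M_t}\rho\to0$.
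\end{thm}

\begin{rem}
Condition \eqref{A} holds if $\tf>1$, because $\omega^*\cap\omega=\emptyset$. It also holds if $\tf$ is even and $\int\tf>|\Sn|$, because a nonempty $\omega$ and its polar each lie in a hemisphere. So Theorem \ref{thm1} contains \cite[Theorems 1.1 and 1.2]{LZ}.
\end{rem}

Below the exponent $n+1$ the same flow still produces solutions, with no symmetry, as long as $\alpha>1$.

\begin{thm}\label{thm2}
Put $q=n+1-\alpha$.
\begin{itemize}
\item[(i)] Let $1<\alpha<n+1$ and $m_q=n^{n/2}q^{-q/2}(n-q)^{(q-n)/2}$. There is a number
$$c_*\in[\,m_q/\max\tf,\ m_q/\min\tf\,]$$
such that \eqref{E} has an admissible solution for $c>c_*$ and none for $c<c_*$. Whenever there is a solution, there is a maximal one $M^*$, enclosing all the others, and \eqref{F} converges smoothly to $M^*$ from every admissible $M_0$ enclosing $M^*$.
\item[(ii)] If $\alpha\le1$, every admissible solution is linearly unstable, and two flows with strictly nested initial hypersurfaces never converge smoothly to the same solution.
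\end{itemize}
\end{thm}

For $\alpha<1$, unstable solutions do exist.

\begin{thm}\label{thm3}
Let $\alpha<1$ and $\ell>1$. There are $\delta_0,C>0$ and an open set $Z\subset(0,\delta_0)$, with $|Z\cap(0,\delta)|\le C\delta^{\ell}$ for all $\delta\le\delta_0$, such that for every $c\in(0,\delta_0)\setminus Z$ equation \eqref{E} has an admissible solution with
$$\sinh\rho=(c\tf)^{-\frac1{1-\alpha}}\Big(1+O\big(c^{\frac2{1-\alpha}}\big)\Big).$$
\end{thm}

These three theorems remove both the evenness and, apart from one exponent, the restriction $\alpha>2$ from the existence result \cite[Corollary 1.3]{LZ}.

\begin{cor}\label{cor1}
For every real $\alpha\neq1$ and every smooth positive $\tf$, equation \eqref{E} has an admissible solution for a set of $c$ of positive measure.
\end{cor}

For even data no exponent is excluded, and the constant can be prescribed.

\begin{thm}\label{thm4}
Let $\tf$ be even. Then \eqref{E} has an origin-symmetric admissible solution
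\begin{itemize}
\item[(i)] exactly for $c\ge c_*$, if $1<\alpha<n+1$;
\item[(ii)] for all sufficiently large $c$, if $\alpha=1$;
\item[(iii)] for every $c>0$, if $\alpha<1$.
\end{itemize}
\end{thm}

\begin{rem}
A restriction on $c$ is needed in (ii), since \eqref{ext} below excludes solutions when $c\max\tf\le1$. For non-even $\tf$ we leave open whether Corollary \ref{cor1} holds at $\alpha=1$, whether $c_*$ is attained, and what happens for the values of $c$ not covered by Theorem \ref{thm3}.
\end{rem}

The Euclidean model for Theorem \ref{thm1} is the work of Li, Sheng and Wang \cite{LSW}. The case $f\equiv1$, $\alpha>n+1$ of \eqref{F} is due to Hong \cite{H}. From \cite{LZ} we take the curvature estimates and the monotone functional. The idea of making Alexandrov's condition uniform by compactness appears in \cite{BC}. We use only the necessity half of the theorem of \cite{BC}, so the flow also gives a parabolic proof of its existence half for smooth positive data. Theorem \ref{thm2}(i) is an application of the classical barrier method. The proof of Theorem \ref{thm3} rests on the observation that, near infinity, \eqref{E} is a resonant singular perturbation of an algebraic equation. We handle the resonance by accurate approximate solutions and spectral gaps, a method due to Malchiodi and Montenegro \cite{MM}; see also \cite{MaM}. Theorem \ref{thm4} combines a new $C^0$ estimate with degree theory. Chen \cite{Ch} removed a normalizing constant by degree theory in the horospherical Minkowski problem.

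Section \ref{sec:2} contains the preliminaries, and Section \ref{sec:3} the $C^0$ estimate under \eqref{A}. The four theorems are proved in Sections \ref{sec:4}--\ref{sec:7}.

\section{Preliminaries}\label{sec:2}

From now on $q=n+1-\alpha$, all solutions are admissible, and $\nabla$ is the connection of $\Sn$.

\subsection{Radial graphs}
Let $\gamma=\log\tanh(\rho/2)$, so that $\mathrm d\gamma=\mathrm d\rho/\phi$. With $\phi'=\cosh\rho$, put
$$w=\sqrt{1+|\nabla\gamma|^2},\qquad b_{ij}=\phi'(\delta_{ij}+\gamma_i\gamma_j)-\gamma_{ij}.$$
Then $u=\phi/w$, the metric is $g_{ij}=\phi^2(\delta_{ij}+\gamma_i\gamma_j)$, and the second fundamental form is $ub_{ij}$; see \cite[Sections 2 and 5]{LZ}. Hence
$$K\dd A=\cK\dd\theta,\qquad \cK=\cK[\gamma]=\frac{\det b}{w^{n+1}}=\frac{\phi^{n+1}K}{u},$$
and \eqref{E} and \eqref{F} become
\begin{equation}\label{scalar}
\cK=c\tf\phi^q\qquad\text{and}\qquad\partial_t\gamma=1-f\phi^{-q}\cK .
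\end{equation}
For an admissible hypersurface,
\begin{equation}\label{ext}
\cK\ge\cosh^n\rho\ \text{ at a maximum of }\rho,\qquad \cK\le\cosh^n\rho\ \text{ at a minimum of }\rho .
\end{equation}
The function $v=\coth\rho$ satisfies $\nabla^2v+vI=b/\phi$. So the admissible $v$ form a convex set on which the flow is parabolic, and the comparison principle holds for admissible sub- and supersolutions.

We use the following result of Li and Zhang.

\begin{prop}[{\cite[Lemma 3.2 and Section 4]{LZ}}]\label{reg}
Let $\alpha>1$, and let $[0,T)$ be the maximal interval on which \eqref{F} has an admissible solution. If $\rho$ stays between two positive constants on $[0,T)$, then $T=\infty$, the principal curvatures stay between two positive constants, and all derivatives of $\rho$ are uniformly bounded.
\end{prop}

In those proofs, the further restrictions on $\alpha$ and $f$ made in \cite{LZ} enter only through the bounds for $\rho$. (The variation of $f(\theta)$ along a moving point adds a term $O(\Theta^2)$ to the evolution equation of $\Theta=\phi^\alpha fK$ written there. It is absorbed by terms of the same order already present.)

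\subsection{The Klein model}
In the Klein model centred at $o$, an admissible hypersurface bounds a Euclidean convex body with radial function $r=\tanh\rho$. Let $x$ be its Euclidean normal, $h(x)$ its support function and $\hat K$ its Gauss curvature. Then, as in \cite[Section 5]{LZ},
\begin{equation}\label{klein}
u=\frac h{\sqrt{1-h^2}},\qquad K=\hat K\Big(\frac{1-r^2}{1-h^2}\Big)^{\frac{n+2}2},\qquad \frac{\mathrm dx}{\mathrm d\theta}=\frac{r^{n+1}\hat K}{h}.
\end{equation}
Thus $\cK\dd\theta=\sqrt{1-r^2}\,(1-h^2)^{-(n+1)/2}\dd x$. Let $\Psi$ be a primitive of $s^{-1}(1-s^2)^{-(n+1)/2}$. Under any variation, $\dot h/h=\dot r/r=\sqrt{1-r^2}\,\dot\gamma$ at corresponding points. Therefore
\begin{equation}\label{grad}
\frac{\mathrm d}{\mathrm dt}\int_{\Sn}\Psi(h)\dd x=\int_{\Sn}\cK\,\dot\gamma\dd\theta .
\end{equation}
So $\cK[\gamma]$ is a gradient, and \emph{its linearization at any admissible $\gamma$ is symmetric in $L^2(\mathrm d\theta)$.} If $G'(\gamma)=\phi^q$, then along the flow
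\begin{equation}\label{mono}
\mathcal E=\int_{\Sn}\Psi(h)\dd x-\int_{\Sn}c\tf\,G(\gamma)\dd\theta\quad\text{satisfies}\quad
\frac{\mathrm d\mathcal E}{\mathrm dt}=-\int_{\Sn}c\tf\phi^q(\partial_t\gamma)^2\dd\theta .
\end{equation}
This is \cite[Lemma 5.1]{LZ}.

\subsection{The flow from a large sphere}\label{large}
Let $\alpha>1$, so that $q<n$. Choose $R_0$ with
\begin{equation}\label{R0}
\cosh^nR>c\max\tf\,\sinh^qR\qquad\text{for all }R\ge R_0 .
\end{equation}
By \eqref{ext}, every flow satisfies $\rho\le\max\{R_0,\max_{M_0}\rho\}$. Let $M_t^R$ be the flow from the sphere $\rho=R\ge R_0$. The function $\partial_t\gamma$ is negative at $t=0$ and solves a homogeneous linear parabolic equation, so it stays negative. By Proposition \ref{reg}, either $\min_{M^R_t}\rho$ decreases to $0$ as $t$ tends to the maximal time, or $M^R_t$ exists for all time and converges smoothly to a solution of \eqref{E}.

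\section{The $C^0$ estimate}\label{sec:3}

In this section $c=1$ and $\mu=\tf\dd\theta$. For $A\subset\Sn$ and $\e\ge0$ let
$$U_\e(A)=\{\theta\in\Sn:\langle x,\theta\rangle>\e\text{ for some }x\in A\}.$$

\begin{lem}\label{unif}
If \eqref{A} holds, there is $\e\in(0,1)$ such that $\mu(U_\e(A))\ge|A|+\e$ for every nonempty closed $A\subset\Sn$.
\end{lem}

\begin{proof}
Otherwise there are nonempty closed sets $A_j$ with $\mu(U_{1/j}(A_j))<|A_j|+1/j$. We may assume that $A_j\to A$ in the Hausdorff metric. Every point of $U_0(A)$ lies in $U_{1/j}(A_j)$ for large $j$, and $\limsup|A_j|\le|A|$. Fatou's lemma gives $\mu(U_0(A))\le|A|$. The set $\omega=\Sn\setminus U_0(A)$ is closed, convex and different from $\Sn$, and $A\subset\omega^*$. This contradicts \eqref{A}.
\end{proof}

\begin{lem}\label{C0}
Under (i) or (ii) of Theorem \ref{thm1}, $\rho$ stays between two positive constants along the flow.
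\end{lem}

\begin{proof}
The upper bound was noted in Section \ref{large}. At a spatial minimum,
\begin{equation}\label{min}
\partial_t\gamma\ge1-f\cosh^n\rho\,\sinh^{-q}\rho .
\end{equation}
If $q<0$, the right side is positive for small $\rho$, and the lower bound follows.

Let $q=0$ and $G(\gamma)=\gamma$. By the upper bound, $\Psi(h)-\log h$ and $\gamma-\log r$ are uniformly bounded. So \eqref{mono} gives
\begin{equation}\label{en}
\int_{\Sn}\log\frac1r\dd\mu-\int_{\Sn}\log\frac1h\dd x\le C .
\end{equation}
For $0<s\le\log(1/h_{\min})$ the closed set $A_s=\{h\le e^{-s}\}$ is nonempty. Since $r(\theta)\langle x,\theta\rangle\le h(x)$, we have $\e r<e^{-s}$ on $U_\e(A_s)$. By Lemma \ref{unif},
$$\mu(\{\e r<e^{-s}\})\ge|A_s|+\e .$$
Integrating in $s$, and using $r,h<1$, we obtain
$$\int_{\Sn}\log\frac1{\e r}\dd\mu\ge\int_{\Sn}\log\frac1h\dd x+\e\log\frac1{h_{\min}} .$$
Together with \eqref{en}, this bounds $r_{\min}=h_{\min}$ from below.
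\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:4}

Assume (i) or (ii). By Lemma \ref{C0} and Proposition \ref{reg}, the flow exists for all time with uniform estimates, and $\mathcal E$ is bounded. By \eqref{mono}, $\partial_t\gamma\to0$ in $L^2$ along a sequence of times. A subsequence converges smoothly to a solution $\gamma_*$ of \eqref{E}.

Now let $\gamma_*$ be any solution, mark its quantities by a star, and put $D(t)=\max|\gamma-\gamma_*|$. At a point where $\gamma-\gamma_*=D$ we have $\nabla\gamma=\nabla\gamma_*$ and $\nabla^2\gamma\le\nabla^2\gamma_*$. Hence
$$b\ge b_*+(\phi'-\phi'_*)I\ge(1+\delta D)b_*,$$
where $\delta>0$ is independent of $t$ by Lemma \ref{C0}. Also $\phi^{-q}\ge\phi_*^{-q}$, since $q\le0$. So $\partial_t\gamma\le-\delta D$ at this point. At a point where $\gamma-\gamma_*=-D$ we find in the same way $0<b\le(1-\delta D)b_*$ and $\partial_t\gamma\ge\delta D$. Therefore $D(t)\le e^{-\delta t}D(0)$. This proves uniqueness, and interpolation gives exponential convergence in every $C^k$.

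Next let $\alpha=n+1$ and suppose that \eqref{A} fails. By \eqref{min} and the upper bound, $\gamma\ge-C(1+t)$. So every flow exists for all time, by Proposition \ref{reg}. Equation \eqref{E} has no solution, by the necessity of \eqref{A} \cite{BC}. Hence $\min_{M_t^R}\rho\to0$ by Section \ref{large}. Comparison with $M^R_t$ for large $R$ gives the same conclusion for every flow.

Finally let $\alpha<n+1$. Then $f\cosh^n\rho\,\sinh^{-q}\rho\ge2$ for small $\rho$. If $M_0$ is a small sphere about $o$, then \eqref{ext} gives $\max\gamma(\cdot,t)\le\gamma(0)-t$ as long as the flow exists. This flow cannot converge to an admissible hypersurface. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:5}

(i) Here $0<q<n$. Call an admissible hypersurface a subsolution if $\cK\le c\tf\phi^q$. By \eqref{ext} and \eqref{R0}, every subsolution lies in $\{\rho<R_0\}$, and hence is enclosed by $M_t^R$ for all $t$ and all $R\ge R_0$.

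Suppose that a subsolution exists. By Section \ref{large}, $M^R_t$ converges to a solution $M^*$ which encloses every subsolution. So $M^*$ is the maximal solution and does not depend on $R$. If $M_0$ encloses $M^*$, then $M_t$ lies between $M^*$ and $M_t^R$ for large $R$. By Proposition \ref{reg}, it exists for all time and converges smoothly to $M^*$.

A solution for one value of $c$ is a subsolution for every larger value. So the set of $c$ for which \eqref{E} is solvable, if nonempty, is a half-line. The minimum of $\cosh^nR/\sinh^qR$ is $m_q$, attained when $\tanh^2R=q/n$. If $c\min\tf\ge m_q$, the sphere of this radius is a subsolution. Conversely, if there is a solution, \eqref{ext} gives $c\max\tf\ge m_q$. This proves (i).

(ii) Here $q\ge n$. Let $M$ be a solution, and let $L$ be the linearization of $\gamma\mapsto c\tf\phi^q-\cK$ at $M$. It is elliptic, and symmetric by \eqref{grad}. The linearized flow is $\partial_t\psi=f\phi^{-q}L\psi$. Since $\mathrm d\phi/\mathrm d\gamma=\phi\phi'$ and $\mathrm d\phi'/\mathrm d\gamma=\phi^2$,
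$$L1=\cK\,(q\phi'-b^{ij}g_{ij})=\cK\Big(q\phi'-u\sum_i\kappa_i^{-1}\Big),$$
where $(b^{ij})=b^{-1}$ and $\kappa_i$ are the principal curvatures. Put $\sigma_{n-1}=K\sum\kappa_i^{-1}$. The inequality $u<\phi'$ and the Minkowski formula give
$$\int_Mu\,\sigma_{n-1}<\int_M\phi'\sigma_{n-1}=n\int_MuK<q\int_M\phi'K .$$
Thus $\int_{\Sn}L1\dd\theta>0$, and the top eigenvalue of $L$ is positive. Its eigenfunction $\psi>0$ satisfies $L\psi>0$, so $M$ is linearly unstable.

Suppose that two flows with $\gamma_1<\gamma_2$ at $t=0$ both converge smoothly to $M$. Then $z=\gamma_2-\gamma_1$ stays positive. For large $t$ it solves a linear equation $\partial_tz=L_tz$ whose coefficients converge uniformly to those of $f\phi^{-q}L$. So $L_t\psi>0$ for $t\ge t_0$, say. Choose $\delta>0$ with $z(\cdot,t_0)\ge\delta\psi$. The maximum principle gives $z\ge\delta\psi$ for all $t\ge t_0$, which contradicts $z\to0$. \qed

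\section{Proof of Theorem \ref{thm3}}\label{sec:6}

\subsection{Approximate solutions}
Put $\beta=1-\alpha>0$ and $s=-\gamma$. Then $\phi=1/\sinh s$ and $\phi'=\coth s$, and \eqref{E} reads
\begin{equation}\label{N}
\mathcal N[s]:=\frac{\det\big(\cosh s\,(\delta_{ij}+s_is_j)+\sinh s\,s_{ij}\big)}{(1+|\nabla s|^2)^{(n+1)/2}}=\frac{c\tf}{\sinh^\beta s}.
\end{equation}
The matrix in the numerator is $b/\phi$, and $\mathcal N=\phi^{-n}\cK$. Write $c=\e^\beta$, $s=\e y$ and $\tau=\e^2$. Then \eqref{N} is the equation $P(\tau,y)=0$, where
\begin{align*}
P(\tau,y)&=\log\mathcal N[\e y]+\beta\log\frac{\sinh\e y}{\e}-\log\tf\\
&=\beta\log y-\log\tf+\tau B(\tau,y,\nabla y,\nabla^2y).
\end{align*}
The first line is even and analytic in $\e$. So $B$ is smooth up to $\tau=0$ when the $2$-jet of $y$ ranges in a compact set with $y>0$, and
$$B(0,y,\nabla y,\nabla^2y)=y\Delta y-\frac{n-1}2|\nabla y|^2+\Big(\frac n2+\frac\beta6\Big)y^2 .$$

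Fix an even integer $k>n/2$ and an integer $N_0\ge1+(n+\ell\beta)/2$. Put $a=N_0+k/2+1$ and $N=2a+2$. Let $y_0=\tf^{1/\beta}$ and $Y_\tau=\sum_{j<N}\tau^jy_j$. For $1\le j<N$, the coefficient of $\tau^j$ in the Taylor expansion of $P(\tau,Y_\tau)$ is $\beta y_j/y_0$ plus a smooth expression in $y_0,\dots,y_{j-1}$ and their derivatives. We choose the smooth functions $y_j$ successively to make these coefficients vanish. Then
\begin{equation}\label{err}
\|P(\tau,Y_\tau)\|_{H^k}\le C\tau^N .
\end{equation}

\subsection{The linearized operator}
Let $L_\tau=D_yP(\tau,Y_\tau)$ for $0\le\tau\le\tau_0$, with $\tau_0$ small. For $\tau>0$, $P$ differs from $\log\cK[-\e y]$ by a function of $\theta$ and $y$ alone. By \eqref{grad}, $J_\tau L_\tau$ is symmetric in $L^2(\mathrm d\theta)$, where
$$J_\tau=\e^n\cK[-\e Y_\tau]=\Big(\frac{\e}{\sinh\e Y_\tau}\Big)^n\mathcal N[\e Y_\tau].$$
This weight is smooth up to $\tau=0$, with $J_0=y_0^{-n}$. Hence
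\begin{equation}\label{div}
J_\tau L_\tau\psi=\tau\operatorname{div}(A_\tau\nabla\psi)+p_\tau\psi,
\end{equation}
where $A_\tau$ and $p_\tau$ are smooth on $[0,\tau_0]\times\Sn$, $A_0=y_0^{1-n}I$ and $p_0=\beta y_0^{-n-1}>0$.

\begin{lem}\label{gap}
For small $\tau_0$ there is an open set $Z'\subset(0,\tau_0)$ such that $|Z'\cap[T/2,T]|\le CT^{N_0-n/2}$ for all $T\le\tau_0$, and such that for $\tau\in(0,\tau_0)\setminus Z'$ the operator $L_\tau:H^{k+2}\to H^k$ is invertible with $\|L_\tau^{-1}\|\le C\tau^{-a}$.
\end{lem}

\begin{proof}
Let $0=\lambda_0(\tau)<\lambda_1(\tau)\le\cdots$ be the eigenvalues of $-\operatorname{div}(A_\tau\nabla\psi)=\lambda p_\tau\psi$. Define
$$Z'=\{\tau\in(0,\tau_0):|1-\tau\lambda_j(\tau)|<\tau^{N_0}\text{ for some }j\}.$$
The Rayleigh quotients for $\tau$ and $\tau'$ differ by a factor at most $e^{C|\tau-\tau'|}$. By the min-max principle, the functions $\log\lambda_j$, $j\ge1$, are Lipschitz with a constant independent of $j$. For small $\tau_0$ it follows that
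$$\frac{\mathrm d}{\mathrm d\tau}\log(\tau\lambda_j(\tau))\ge\frac1\tau-C\ge1\qquad\text{almost everywhere.}$$
So each $j$ contributes a set of measure at most $4T^{N_0}$ to $Z'\cap[T/2,T]$. Only indices with $\lambda_j(0)\le C/T$ contribute. By comparison with the Laplacian there are at most $CT^{-n/2}$ of them. This proves the measure estimate.

The operator $p_\tau^{-1}J_\tau L_\tau$ is self-adjoint in $L^2(p_\tau\mathrm d\theta)$, with eigenvalues $1-\tau\lambda_j(\tau)$. So for $\tau\notin Z'$ the equation $L_\tau\psi=g$ is uniquely solvable, and $\|\psi\|_{L^2}\le C\tau^{-N_0}\|g\|_{L^2}$. Elliptic estimates applied to \eqref{div} give
$$\|\psi\|_{H^{i+2}}\le C\tau^{-1}\big(\|g\|_{H^i}+\|\psi\|_{H^i}\big).$$
Using this for $i=0,2,\dots,k$ proves the bound.
\end{proof}

\subsection{The exact solution}
Write $P(\tau,Y_\tau+\psi)=P(\tau,Y_\tau)+L_\tau\psi+Q_\tau(\psi)$. Since $k>n/2$, the map $P(\tau,\cdot)$ is smooth from a fixed small ball about $y_0$ in $H^{k+2}$ to $H^k$, with second derivative bounded uniformly in $\tau$. Thus $Q_\tau(0)=0$ and
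$$\|Q_\tau(\psi_1)-Q_\tau(\psi_2)\|_{H^k}\le C\big(\|\psi_1\|_{H^{k+2}}+\|\psi_2\|_{H^{k+2}}\big)\|\psi_1-\psi_2\|_{H^{k+2}} .$$
For $\tau\notin Z'$ consider the map
$$\psi\longmapsto-L_\tau^{-1}\big(P(\tau,Y_\tau)+Q_\tau(\psi)\big)$$
on the ball $\|\psi\|_{H^{k+2}}\le\tau^{a+1}$. By \eqref{err} and Lemma \ref{gap}, its values have norm at most $C\tau^{a+2}$, and its Lipschitz constant is at most $C\tau$. After decreasing $\tau_0$, it has a fixed point.

We obtain a solution $y=y_0+O(\tau)$ in $H^{k+2}$, and hence in $C^{2,\lambda}$ for some $\lambda>0$. The matrix in \eqref{N} is $I+O(\tau)$. So the hypersurface is uniformly convex, and it is smooth by Schauder theory. Moreover $\sinh\rho=1/\sinh\e y=(c\tf)^{-1/\beta}(1+O(\tau))$.

Let $\delta_0=\tau_0^{\beta/2}$, and let $Z$ be the image of $Z'$ under $c=\tau^{\beta/2}$. The image of $Z'\cap[T/2,T]$ has measure at most $CT^{N_0-n/2+\beta/2-1}\le CT^{\ell\beta/2}$. Summing over dyadic intervals gives $|Z\cap(0,\delta)|\le C\delta^\ell$. \qed

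\section{Proof of Theorem \ref{thm4}}\label{sec:7}

When $\alpha\le1$, the maximum principle gives no upper bound for $\rho$. We replace it by the following Euclidean lemma, which will be applied near the point of the hypersurface farthest from $o$.

\begin{lem}\label{euc}
Let $\Omega\subset\mathbb R^{n+1}$ be a smooth uniformly convex body with the origin in its interior, and let $a=\max r$, $d=\min r$. Suppose that $C_1^{-1}\Lambda\le\mathrm dx/\mathrm d\theta\le C_1\Lambda$ on $\{r\ge a/2\}$, for a constant $\Lambda>0$. Then, with $C=C(n,C_1)$,
$$|\Omega|\ge\frac{a^{n+1}}{C\Lambda},\qquad\Lambda^{1/n}\le C\Big(1+\log\frac ad\Big).$$
\end{lem}

\begin{proof}
Let $E_t=\{\theta:r(\theta)\ge ta\}$ and let $r(\theta_0)=a$. If $\langle x,\theta_0\rangle\ge3/4$, the boundary point with normal $x$ has $r\ge h(x)\ge3a/4$. So the Gauss image of $E_{3/4}$ contains a cap of fixed size, and
$$\frac1{C\Lambda}\le|E_t|\le\frac{C_1|\Sn|}\Lambda\qquad\text{for }\tfrac12\le t\le\tfrac34 .$$
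The volume bound follows. For the second bound we may assume $\Lambda\ge2C_1$, so that $|E_t|\le|\Sn|/2$. At corresponding points, both $|\nabla\log r|$ and $|\nabla\log h|$ equal the tangent of the angle between $\theta$ and $x$. The coarea formula and the isoperimetric inequality on $\Sn$ give
$$\int_{\Sn}|\nabla\log h|\dd x\ge\frac\Lambda{C_1}\int_{E_{1/2}}|\nabla\log r|\dd\theta\ge\frac\Lambda C\int_{1/2}^{3/4}|E_t|^{\frac{n-1}n}\frac{\mathrm dt}t\ge\frac{\Lambda^{1/n}}C .$$

On an arc $|\vartheta|\le\pi/4$ of a great circle, $h/\cos\vartheta$ is a convex function of $\tan\vartheta$ with values in $[d,\sqrt2a]$. It therefore has at most two intervals of monotonicity. So the total variation of $\log h$ on any great circle is at most $C(1+\log(a/d))$. Averaging over great circles gives the same bound for $\int|\nabla\log h|\dd x$.
\end{proof}

\begin{lem}\label{hyp}
Let $q>0$, let $M$ be an origin-symmetric solution of \eqref{E}, and let $R=\max_M\rho$. Then
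$$\frac1C\le c\,\frac{\sinh^qR}{\cosh^nR}\le C(1+R)^n,\qquad\min_M\tanh\rho\ge\frac{e^{-CR}}C\tanh R,$$
where $C$ depends only on $n$, $q$, $\min\tf$ and $\max\tf$.
\end{lem}

\begin{proof}
Put $\Lambda=c\sinh^qR/\cosh^nR$ and $a=\tanh R$. The lower bound for $\Lambda$ follows from \eqref{ext}. Let $X_0\in M$ have $\rho=R$. Let $\Omega$ and $\Omega'$ be the images of the enclosed body in the Klein models centred at $o$ and at $X_0$, respectively. In the second model $o$ is a point $\hat o$ with $|\hat o|=a$.

For $y\in\Omega'$ put $t=-\langle\hat o,y\rangle/a$. Since
$$\frac{1+at}{\sqrt{1-a^2}\sqrt{1-|y|^2}}=\cosh\rho(y)\le\frac1{\sqrt{1-a^2}},$$
we have $(1+at)^2\le1-|y|^2$. Equivalently, $|y-\hat o|^2\le a^2(1-t^2)$. So the largest distance from $\hat o$ to a point of $\Omega'$ is $a$.

Consider $y\in\partial\Omega'$ with $|y-\hat o|\ge a/2$. Then $|t|\le\sqrt3/2$, so $1-|y|^2\ge(1-\sqrt3/2)^2$. Thus $y$ is within a bounded hyperbolic distance of $X_0$. Hyperbolic distance dominates Euclidean distance, so $\rho(y)\ge\max\{a/2,R-C\}$. Hence $\phi\asymp\sinh R$, where $\asymp$ means that the ratio lies in $[1/C,C]$. Let $p\le|y|$ and $h'$ be the Euclidean distances from the tangent plane at $y$ to the centre of the model and to $\hat o$. The curvature formula in \eqref{klein} is local, and $u$ is the hyperbolic sine of the distance from $o$ to the tangent plane. So
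$$K=\hat K\Big(\frac{1-|y|^2}{1-p^2}\Big)^{\frac{n+2}2}\asymp\hat K,\qquad u=\frac{h'}{\sqrt{1-a^2}\sqrt{1-p^2}}\asymp h'\cosh R .$$
By \eqref{E},
$$\frac{|y-\hat o|^{n+1}\hat K}{h'}\asymp c\,\frac{a^{n+1}\cosh R}{\sinh^\alpha R}=\Lambda .$$
Thus Lemma \ref{euc} applies to $\Omega'-\hat o$.

On both $\Omega$ and $\Omega'$, the ratio of hyperbolic to Euclidean length lies between $1$ and $\cosh^2 2R$. So the transition map between them is bi-Lipschitz with constant $e^{4R}$. Let $r_{\min}=\min_M\tanh\rho$. By symmetry $\Omega$ lies in a slab of width $2r_{\min}$, so
\begin{equation}\label{slab}
Cr_{\min}a^n\ge|\Omega|\ge e^{-CR}|\Omega'|\ge\frac{e^{-CR}a^{n+1}}{C\Lambda}.
\end{equation}
Also $d=\operatorname{dist}(\hat o,\partial\Omega')\ge e^{-4R}r_{\min}$. Lemma \ref{euc} now gives $\Lambda^{1/n}\le C(1+R+\log_+\Lambda)$. Hence $\Lambda\le C(1+R)^n$, and \eqref{slab} gives the bound for $r_{\min}$.
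\end{proof}

Put $\e=c^{-1/q}$ and $z=\e\coth\rho$, so that $z^2-\e^2=\e^2/\phi^2$. Since $\nabla^2z+zI=\e b/\phi$, equation \eqref{E} becomes
\begin{equation}\label{z}
\det(\nabla^2z+zI)=\tf\,(z^2-\e^2)^{-\frac{q+1}2}\big(z^2-\e^2+|\nabla z|^2\big)^{\frac{n+1}2},
\end{equation}
with $z>\e$ and $\nabla^2z+zI>0$. We also allow $\e=0$.

Suppose that $(\e,q,\tf)$ ranges in a compact family and that $z^2-\e^2$ stays between two positive constants. Then $z$ is the support function of a body lying between two fixed balls about the origin, and the right side of \eqref{z} lies between positive constants. Caffarelli's strict convexity and $C^{1,\lambda}$ estimates \cite{C1,C3} make the right side uniformly H\"older continuous. His $C^{2,\lambda}$ estimate \cite{C2} and Schauder theory then bound all derivatives of $z$, and $\nabla^2z+zI$ is uniformly positive. (For $n=1$ this is immediate.) So such solutions form a compact set of admissible functions in $C^\infty$.

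\medskip
\noindent\textbf{Proof of (i).} For $c>c_*$ the maximal solution is origin-symmetric, since its reflection is also maximal. As $c\downarrow c_*$, the first inequality of Lemma \ref{hyp} keeps $R$ in a compact subset of $(0,\infty)$, because $0<q<n$. The last inequality bounds $\rho$ from below. By compactness there is a symmetric solution for $c=c_*$. There is none for $c<c_*$ by Theorem \ref{thm2}.

\medskip
\noindent\textbf{Proof of (ii) and (iii).} We use the degree for fully nonlinear elliptic operators \cite{Li} on even functions in $C^{4,\lambda}(\Sn)$, that is, on $\mathbb{RP}^n$. It is invariant under homotopies with no zeros on the boundary, satisfies excision, and equals $\pm1$ near a zero with invertible linearization.

For $\e=0$, equation \eqref{z} says that the Euclidean body $\Omega$ with radial function $r=1/z$ satisfies $\mathrm dx/\mathrm d\theta=\tf r^q$. Lemma \ref{euc} applies with $\Lambda=a^q$. At a maximum of $r$ we have $\mathrm dx/\mathrm d\theta\ge1$, so $\Lambda\ge1/C$. If $z$ is even, then $|\Omega|\le Cda^n$, so $a/d\le C\Lambda$ and $\Lambda^{1/n}\le C(1+\log_+\Lambda)$. Hence $z\asymp1$. This bound is uniform along the linear path from $(q,\tf)$ to $(n+1,1)$.

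At the end of this path the equation is Firey's equation $\hat K=h$ \cite{F}, whose only even solution is the unit ball. We recall the reason. We have $(n+1)|\Omega|=\int h/\hat K\dd x=|\Sn|$, so the Blaschke--Santal\'o inequality gives $\int h^{-n-1}\dd x\le|\Sn|$. By H\"older's inequality, $|\partial\Omega|=\int h^{-1}\dd x\le|\Sn|$. So equality holds in the isoperimetric inequality.

The linearization at this solution $z=1$ is $\Delta+n+1$, which is invertible. It follows that for $\e=0$ and the given $(q,\tf)$, the degree of \eqref{z} on a small bounded neighbourhood $\mathcal O$ of its set of even solutions is $\pm1$. By compactness there are no solutions on $\partial\mathcal O$ for small $\e$. So \eqref{z} is solvable for all small $\e$, which proves (ii).

Finally let $q>n$, and fix any $c_0>0$. For $c\ge c_0$, Lemma \ref{hyp} gives
$$c_0\frac{\sinh^qR}{\cosh^nR}\le C(1+R)^n,$$
which bounds $R$. The same lemma then gives $\phi\asymp\sinh R\asymp c^{-1/q}$ on all of $M$, with constants depending also on $c_0$. So $z^2-\e^2\asymp1$ for all even solutions with $0\le\e\le c_0^{-1/q}$, and these solutions form a compact set. By homotopy invariance and excision, the degree at $\e=c_0^{-1/q}$ is again $\pm1$. This proves (iii). \qed

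\end{document}
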